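\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, latexsym, amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\title{A Short Proof that the Lamplighter Group is Not Semistable at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}

\begin{document}
\maketitle

\begin{abstract}
Semistability at infinity was extended from finitely presented to finitely generated groups by M. Mihalik in 1986. In 2025 he showed that the Lamplighter group does not have this property, by analyzing bands in van Kampen diagrams. We give a short proof that needs only the degree of a loop in the circle. It shows that the ray along which the lamplighter walks to the left is not properly homotopic to the ray along which he walks to the right. A variant of the argument confirms the generalizations suggested by D. Osin.
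\end{abstract}

\section{Introduction}\label{Intro}

Whether every finitely presented group is semistable at infinity has been a central question about the ends of groups since the early 1980s. For a 1-ended group, semistability makes the fundamental group at infinity independent of the base ray. It is known for word hyperbolic groups, 1-relator groups, Coxeter groups, Artin groups and many others; see the survey \cite{Manual}. M. Mihalik extended the notion to finitely generated groups in \cite{M86}, where he proposed the Lamplighter group $L$ as a group for which it should fail. He confirmed this in \cite{M25}, giving the first finitely generated example. His proof reduces to a standard family of relations, converts a homotopy into a van Kampen diagram, bounds the size of the bands in that diagram, and shows that two of the bands would have to cross in an impossible way.

Our proof uses no diagrams and does not look at the form of the relations, only at their lengths. We count, with sign, the steps that the lamplighter takes between positions $0$ and $1$ while all distant lamps are off. Only finitely many edges are counted, and a short loop has count $0$. A walk from far left to far right has count $1$, so it cannot be pushed off to infinity.

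Two ingredients are shared with \cite{M25}: the position of the lamplighter (there, the $x$-exponent sum), and the finiteness of the group generated by finitely many lamps. The counted edges come from a familiar source. By R. Bieri and R. Strebel \cite[Theorem A]{BS78}, a finitely presented group that maps onto $\mathbb Z$ is an HNN extension with finitely generated base, and the base is finite for the truncated presentations of $L$. Detecting a splitting by a finite set of edges in a 2-complex is in the spirit of M. Dunwoody's tracks \cite{Dun85}. Related failures of connectivity in $L$ were found by \'A. Tim\'ar \cite{Tim07}, for minimal cutsets, and by A. Genevois \cite[Corollary 3.23]{Gen25}, who shows that $L$ is 1-ended but not ``locally one-ended.'' None of these results is used below.

Section \ref{BD} recalls the definitions. The main theorem is proved in Section \ref{MT}. Section \ref{O}, which is not needed for that proof, treats the two classes of groups suggested by D. Osin in \cite[\S 4]{M25}.

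\section{Basic Definitions}\label{BD}

Let $X$ be a connected, locally finite CW complex. A {\it proper homotopy} between proper rays $r,s:[0,\infty)\to X$ is a proper map $H:[0,\infty)\times[0,1]\to X$ with $H(\cdot,0)=r$ and $H(\cdot,1)=s$. Write $H_m$ for the path $H(m,\cdot)$ from $r(m)$ to $s(m)$. Since $H$ is proper, $H_m$ misses any given compact set once $m$ is large. The complex $X$ is {\it semistable at infinity} if any two proper edge path rays that converge to the same end are properly homotopic. (When $X$ is 1-ended, this concerns all pairs of such rays.)

Let $S$ be a finite generating set of a group $G$, and let $\mathcal R$ be a finite set of $S$-words that are trivial in $G$. The locally finite complex $\Gamma(G,S,\mathcal R)$ consists of the Cayley graph together with one 2-cell for each vertex $v$ and each $w\in\mathcal R$, attached along the loop at $v$ labeled $w$. Its identity vertex is denoted $\ast$. The group $G$ is {\it semistable at infinity} if $\Gamma(G,S,\mathcal R)$ is semistable at infinity for some finite $\mathcal R$. Whether such an $\mathcal R$ exists does not depend on $S$ \cite{M86}.

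If $f:X\to S^1$ sends both ends of a path $\delta$ to the same point, the {\it degree of $f$ on $\delta$} is the degree of the loop $f\circ\delta$. It depends only on the homotopy class of $\delta$ relative to its end points.

\section{Non-Semistability of the Lamplighter Group}\label{MT}

The {\it Lamplighter group} is
$$L=\mathbb Z_2\wr\mathbb Z=\langle a,x: a^2=1,\ [a,x^{-k}ax^k]=1\hbox{ for all }k\in\mathbb Z\rangle.$$
Each element is uniquely of the form $\big(\prod_{i\in I}x^iax^{-i}\big)x^p$, with $I\subset\mathbb Z$ finite and $p\in\mathbb Z$. As usual, we say that the lamps in $I$ are {\it lit} and that the lamplighter is at {\it position} $p$. An $x$-edge of the Cayley graph moves him one step to the right. An $a$-edge switches the lamp at his position.

Let $r_-$ and $r_+$ be the rays at $\ast$ with $r_\pm(m)=x^{\pm m}$. They converge to the same end. Indeed, the path labeled $(a,x^{2m},a,x^{-2m},a,x^{2m},a)$ joins $x^{-m}$ to $x^m$ and has lamp $m$ or lamp $-m$ lit at each intermediate vertex, so it misses any given finite set when $m$ is large.

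\begin{theorem}\label{main}
For every finite set of relations $\mathcal R$, the rays $r_-$ and $r_+$ are not properly homotopic in $\Gamma=\Gamma(L,\{a,x\},\mathcal R)$. Hence the Lamplighter group is not semistable at infinity.
\end{theorem}

\begin{proof}
Suppose $H$ is a proper homotopy from $r_-$ to $r_+$. The loop $H_0$ is homotopic, relative to $\ast$, to an edge path loop $\gamma$. Choose an integer $n$ greater than the length of $\gamma$ and of every word in $\mathcal R$. Call an edge path {\it confined} if no lamp outside $[-n,n]$ is lit at any of its vertices. {\it Mark} the confined $x$-edges that run from position $0$ to position $1$. There are only finitely many of them, namely $2^{2n+1}$.

Map the 1-skeleton of $\Gamma$ to $S^1$ by wrapping each marked edge once around the circle and sending everything else to the base point. Call this map $f$. On a confined path, every step between positions $0$ and $1$ uses a marked edge, so:

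\medskip
\noindent $(\dagger)$ {\it The degree of $f$ on a confined path is the number of steps from $0$ to $1$ minus the number of steps from $1$ to $0$.}
\medskip

Consider a 2-cell whose boundary contains a marked edge. This boundary is a loop of length less than $n$ through position $0$, so the lamplighter never reaches a lamp outside $[-n,n]$. Those lamps are off on the marked edge, and so the whole loop is confined. By $(\dagger)$, $f$ has degree $0$ on it and extends over the cell. Extend $f$ over all other 2-cells by the constant map. Only finitely many 2-cells contain a marked edge, so $f:\Gamma\to S^1$ is constant outside a compact set.

For large $m$ the path $H_m$ misses this compact set, so $f$ has degree $0$ on $H_m$. But the restriction of $H$ to $[0,m]\times[0,1]$ shows that $H_m$ is homotopic, relative to its end points, to the edge path $(x^m,\gamma,x^m)$ from $x^{-m}$ to $x^m$. This path is confined by the choice of $n$, and it runs from position $-m$ to position $m$. By $(\dagger)$, $f$ has degree $1$ on it. This is a contradiction.
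\end{proof}

\begin{remark}
A proper homotopy may drag the base point around an essential loop of $\Gamma$. This is why $n$ is chosen after $H$.
\end{remark}

\section{Generalizations}\label{O}

A finitely generated group $G$ is a {\it limit of virtually free groups} if it is the direct limit of a sequence of epimorphisms $F_0\to F_1\to\cdots$ of finitely generated virtually free groups. Osin suggested that non-semistability should extend to all such limits that are not finitely presented, and to the extensions in Corollary \ref{ext} below; see \cite[\S 4]{M25} and \cite[\S 2.4.16]{Manual}. We prove both statements, for every finite generating set. These groups need not be 1-ended, so we compare a different pair of rays.

\begin{lemma}\label{circle}
Let $G$ be infinite and $\Gamma=\Gamma(G,S,\mathcal R)$. Suppose $f:\Gamma\to S^1$ is constant outside a compact set $C$ and has non-zero degree on some loop $\beta$. Then $\Gamma$ is not semistable at infinity.
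\end{lemma}

\begin{proof}
We may assume that $\beta$ is an edge path loop at $\ast$ and lies in $C$. Let $r$ be a proper edge path ray. Choose vertices $g_1,g_2,\ldots$, in order along $r$, such that the sets $g_iC$ are pairwise disjoint. Form $s$ from $r$ by inserting the loop $g_i\beta$ at $g_i$ for every $i$. A compact set meets only finitely many $g_iC$, so $s$ is proper and converges to the same end as $r$.

Suppose $H$ is a proper homotopy from $r$ to $s$. Fix $i$ such that $g_iC$ misses $H_0$, and let $f_i(y)=f(g_i^{-1}y)$. This map is constant outside $g_iC$. Choose $m$ such that $H([m,\infty)\times[0,1])$ misses $g_iC$. Then $f_i$ is constant on $H_0$ and on $H_m$, so it has the same degree on $r|_{[0,m]}$ as on $s|_{[0,m]}$. However, $f_i$ is constant on $g_j\beta$ for $j\ne i$, so these two degrees differ by the degree of $f$ on $\beta$. This is a contradiction.
\end{proof}

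The next two proofs use the theorem of A. Karrass, A. Pietrowski and D. Solitar \cite{KPS73}: a finitely generated group is virtually free if and only if it is the fundamental group of a finite graph of finite groups. Equivalently \cite{Serre}, it acts on a tree without inversions, with finite stabilizers and finite quotient. Such a group is finitely presented.

\begin{theorem}\label{limit}
If $G$ is a limit of virtually free groups and is not finitely presented, then no complex $\Gamma=\Gamma(G,S,\mathcal R)$ is semistable at infinity.
\end{theorem}

\begin{proof}
Lift $S$ to $F_0$. For large $i$ the lifts generate $F_i$ and satisfy $\mathcal R$ in $F_i$, since this requires only finitely many equations, all of which hold in $G$. Fix such an $i$, let $F_i$ act on a tree $T$ as above, and let $N$ be the kernel of $F_i\to G$. Then $G$ acts on the locally finite graph $Y=N\backslash T$ without inversions, with finite stabilizers and finite quotient. Since $G$ is not finitely presented, $Y$ is not a tree. Wrapping one edge of a circuit around $S^1$ and collapsing the rest of $Y$ gives a map $h:Y\to S^1$. It is constant outside a compact set and has degree $1$ on some edge path loop $\lambda$, based at the image of a vertex $t\in T$.

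Define a $G$-equivariant map $q$ from the 1-skeleton of $\Gamma$ to $Y$ by sending the edge at $\ast$ labeled $s$ to the projection of the geodesic from $t$ to $st$. The path at $\ast$ labeled by a word $w$ then goes to the projection of a path in $T$ from $t$ to $wt$. For $w\in\mathcal R$ this is a loop in a tree, so $q$ extends equivariantly over the 2-cells. The map $q:\Gamma\to Y$ is proper, because $G$ acts cocompactly on $\Gamma$ and properly on $Y$.

Lift $\lambda$ to an edge path in $T$ from $t$ to $ut$ with $u\in N$. An $S$-word for $u$ labels a loop $\beta$ at $\ast$. Paths in $T$ with the same end points are homotopic, so $q\circ\beta$ is homotopic to $\lambda$. Now apply Lemma \ref{circle} to $h\circ q$.
\end{proof}

\begin{corollary}\label{ext}
Suppose $G$ is finitely generated and $1\to K\to G\to F\to 1$ is exact, with $K$ infinite and locally finite and $F$ free. Then $G$ is not semistable at infinity.
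\end{corollary}

\begin{proof}
Lift a basis of $F$ to $x_1,\ldots,x_k\in G$. Write $K$ as a union of finite groups $A_0\le A_1\le\cdots$, where $A_0$ and the $x_j$ generate $G$. Let $P_i$ be the HNN extension of $A_i$ with stable letters $x_1,\ldots,x_k$ and with all the relations $x_j^{-1}bx_j=c$ (for $b,c\in A_i$) that hold in $G$. Each $P_i$ is virtually free, and their direct limit is $K\rtimes F=G$. The subgroups $F_i=\langle A_0,x_1,\ldots,x_k\rangle\le P_i$ therefore exhibit $G$ as a limit of virtually free groups. If $G$ were finitely presented, then $F_i\to G$ would be an isomorphism for large $i$. This is impossible, since a virtually free group has no infinite torsion subgroup. So Theorem \ref{limit} applies.
\end{proof}

\end{document}
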